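# Damian's theorem on monotone Lagrangians without counting discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damian proved that a displaceable orientable monotone Lagrangian whose universal cover has no odd mod 2 homology has torsion Novikov homology and a nontrivial finite conjugacy class in its fundamental group. We give a short proof that uses neither lifted Floer homology nor moduli spaces of holomorphic discs. The new ingredient is an elementary Schur lemma: for a suitable Morse function, every equivariant diagonal chain map of the Morse complex of the universal cover is multiplication by a central element of the group ring.

## 1. Introduction

As in [D1], symplectic manifolds are closed or convex at infinity, and Lagrangians are closed and connected. Coefficients are in $\mathbb F_2$. For a Lagrangian $L$ with universal cover $\widetilde L$, put $\pi=\pi_1(L)$ and $\Lambda=\mathbb F_2[\pi]$.

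Let $(C,\partial)$ be the Morse complex of $\widetilde L$ obtained by lifting a Morse–Smale pair on $L$. Its $\mathbb F_2$-basis consists of all lifts $\tilde x$ of the critical points $x$, graded by the Morse index $|x|$. It is a complex of free $\Lambda$-modules and computes $H_*(\widetilde L)$.

For a homomorphism $u:\pi\to\mathbb R$, the Novikov ring $\Lambda_u$ consists of the formal sums of elements of $\pi$ having finitely many terms in each set $\{u\le c\}$. The Novikov homology is $H_*(L;u)=H_*(\Lambda_u\otimes_\Lambda C)$.

**Theorem.** *Let $L\subset M$ be an orientable, monotone, displaceable Lagrangian such that*
$$H_{2i+1}(\widetilde L)=0\quad\text{for all } i. \tag{a}$$
*Then there is a nonzero central element $\lambda\in\Lambda$ such that multiplication by $\lambda$ on $C$ is null-homotopic over $\Lambda$. Consequently:*

*(i) $\lambda$ annihilates $H_*(L;u)$ for every $u:\pi\to\mathbb R$;*

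*(ii) some $g\neq1$ in $\pi$ has finitely many conjugates, so $\pi$ has a finite-index subgroup with nontrivial centre.*

Statements (i) and (ii) are the main theorem of Damian's paper [D2, Theorem 1.6], under the same hypotheses. In Section 5 we deduce its applications [D2, Theorems 1.3–1.5 and Corollary 1.7].

### Previous proofs

Damian lifts the Floer differential to an operator $D$ on $\widetilde L$ and computes $D^2$. His proof [D1, D2] needs ordinary Floer theory and four further ingredients:

1. Lifted Floer homology and its Hamiltonian invariance.
2. A spectral sequence from $H_*(\widetilde L)$ to lifted Floer homology.
3. The closed manifold of holomorphic discs of Maslov index 2, and a cobordism argument comparing the discs through different points. Transversality for these discs rests on a structure theorem such as [La].
4. The gluing of these discs to constant strips, which expresses $D^2$ as a count of discs.

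Evans and Kędra [EK] independently derived (ii) from the disc count in [D1], also by a cobordism argument. Konstantinov [K] recast the theory using local systems of higher rank, where the obstruction is again defined by counting discs. Related restrictions have been obtained from chains on loop spaces [Fu, I, Li], with heavier machinery.

### What is new

Our proof uses none of 1–4, because it never computes $D^2$. The entries of $D^2$ between distinct critical points vanish by Floer's usual argument, in which no bubble can appear. The Schur lemma then forces $D^2$ to be a central element of $\Lambda$. This replaces 3 and 4. To see that this element is nonzero, we build one cycle and project it to the ordinary Floer complex. This replaces 1 and 2.

We keep three ideas of Damian: lifting the boundary paths of strips, using (a) through parity, and reading the first correction to the Morse differential as a chain homotopy. No result of [D1] or [D2] is assumed.

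## 2. Two lemmas of Morse theory

Gradient lines run downwards and are unparametrised.

**Lemma 1.** *Every closed manifold $L$ has a Morse–Smale pair $(f,\rho)$ with the following property.*

(U) *Each critical point $x$ of positive index is joined to some critical point of index $|x|-1$ by exactly one gradient line.*

*Proof.* Take any Morse function $f_0$, disjoint Morse charts, and a metric that is Euclidean in these charts. We put a small dent in each descending coordinate.

Fix a Morse function $q:\mathbb R\to\mathbb R$ with $q(t)=-t^2$ for $|t|\ge1$, whose critical points are two maxima and one minimum. In a chart where $f_0=c-\sum_{i\le k}t_i^2+\sum_{i>k}t_i^2$, choose a cut-off function $\chi$ equal to $1$ on a ball $B$ about the origin, and set
$$f=f_0+\chi\cdot\sum_{i\le k}\bigl(t_i^2+\delta^2q(t_i/\delta)\bigr).$$
Do this in every chart. The change is $O(\delta)$ in the $C^1$ norm. So for small $\delta$, the norm $|df|$ has a positive lower bound, independent of $\delta$, outside the balls $\frac12B$. The critical values in $B$ are $c+O(\delta^2)$. Hence a gradient line between two critical points in $B$ cannot leave $B$.

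On $B$ we have $f=c+\sum_{i\le k}\delta^2q(t_i/\delta)+\sum_{i>k}t_i^2$, and the flow is a product of one-dimensional gradient flows. At a critical point $x\in B$ of positive index, some $t_i/\delta$ with $i\le k$ is a maximum of $q$. Moving it to the minimum of $q$ gives a critical point $y$ of index $|x|-1$. Along any gradient line from $x$ to $y$, the other coordinates are monotone with equal limits, hence constant. So the segment from $x$ to $y$ is the only such line.

The product flow is Morse–Smale. Therefore (U) survives the small perturbation of the metric that makes the pair Morse–Smale on all of $L$. ∎

Fix such a pair from now on. Call an $\mathbb F_2$-linear map $T:C\to C$ *diagonal* if $T\tilde x\in\Lambda\tilde x$ for every basis element $\tilde x$.

**Lemma 2 (Schur lemma).** *A diagonal map $T$ that commutes with $\partial$ is multiplication by a single element $\lambda\in\Lambda$. If $T$ is $\Lambda$-linear, then $\lambda$ is central.*

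*Proof.* Write $T\tilde x=\lambda_{\tilde x}\tilde x$. This determines $\lambda_{\tilde x}\in\Lambda$, since $\pi$ acts freely.

Suppose that $|y|=|x|-1$, that exactly one gradient line joins $x$ to $y$, and that it lifts to a line from $\tilde x$ to $\tilde y$. Then the component of $\partial\tilde x$ in the summand $\Lambda\tilde y$ is $\tilde y$. Comparing the $\Lambda\tilde y$-components in
$$\lambda_{\tilde x}\,\partial\tilde x=\partial T\tilde x=T\partial\tilde x$$
gives $\lambda_{\tilde x}=\lambda_{\tilde y}$.

By (U) and induction on the index, every $\lambda_{\tilde x}$ therefore equals $\lambda_{\tilde m}$ for some $\tilde m$ of index $0$.

A critical point of index $1$ emits exactly two gradient lines. By (U), they end at different minima in $L$. So the comparison applies to both lines, and $\lambda_{\tilde m}$ takes the same value at the two ends of each edge of the Morse 1-skeleton of $\widetilde L$. This graph is connected. Hence all the $\lambda_{\tilde x}$ equal one element $\lambda$.

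If $T$ is $\Lambda$-linear, then $\lambda g\tilde x=T(g\tilde x)=gT\tilde x=g\lambda\tilde x$ for all $g\in\pi$. So $\lambda$ is central. ∎

## 3. The input from ordinary Floer theory

Let $L$ be monotone and orientable. Every disc with boundary on $L$ then has even Maslov index.

In a Weinstein neighbourhood $W$ of $L$, let $L'$ be the graph of $\varepsilon\,df$. Thus $L\cap L'$ is the set of critical points of $f$. A *strip* from $x$ to $y$ is a finite-energy $J$-holomorphic map $v:\mathbb R\times[0,1]\to M$ with lower edge on $L$, upper edge on $L'$, and limits $x,y$. Strips are taken modulo translation. A strip is *rigid* if its Fredholm index is $1$.

A strip determines two paths in $L$ from $x$ to $y$: its lower edge $\gamma_v$, and the projection $\gamma'_v$ of its upper edge. Sliding the upper edge along the cotangent fibres turns $v$ into a continuous disc with boundary $\gamma_v(\gamma'_v)^{-1}$. Let $\mu(v)$ be the Maslov index of this disc.

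For small $\varepsilon$, a suitable regular $J=(J_t)$, and the appropriate sign convention, the following standard facts hold.

**(F1) Rigid strips** [F2, O1, O2]. There are finitely many rigid strips. Each satisfies
$$|y|=|x|-1+\mu(v),\qquad \mu(v)\in\{0,2,4,\dots\}.$$
Those with $\mu(v)=0$ lie in $W$. The map $v\mapsto\gamma_v$ is a bijection from them to the gradient lines between critical points of consecutive indices.

**(F2) Compactness and gluing for distinct ends** [F1, O1]. If $x\ne y$, the strips of index $2$ from $x$ to $y$ form the interior of a compact 1-manifold. Its boundary consists of the *broken strips*, the pairs $(v,w)$ of rigid strips $x\to z\to y$. Convergence in this manifold is uniform up to reparametrisation of $\mathbb R$.

**(F3) Vanishing** [O1]. Let $CF$ be the $\mathbb F_2$-space spanned by $L\cap L'$, and let $d:CF\to CF$ count rigid strips. If $L$ is displaceable, then $\ker d=\operatorname{im}d$.

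Fact (F2) holds even when the minimal Maslov number is $2$, by the usual index count. Since $x\neq y$, any limit contains a nonconstant strip, of index at least $1$. A bubble would add at least $2$, exceeding the total index. We make no claim about strips from a point to itself.

## 4. Proof of the Theorem

Define $D:C\to C$ by
$$D\tilde x=\sum_{v\text{ rigid, starting at }x}\bigl(\text{endpoint of the lift of }\gamma_v\text{ that starts at }\tilde x\bigr).$$
This map is $\Lambda$-linear. The projection $p:C\to CF$, $\tilde x\mapsto x$, satisfies $pD=dp$. By (F1),
$$D=\partial+D_1+D_2+\cdots,$$
where $D_k$ counts the rigid strips with $\mu=2k$ and has degree $2k-1$.

**Step 1: $D^2$ is multiplication by a central element.** The coefficient of $\tilde y$ in $D^2\tilde x$ counts the broken strips $(v,w)$ for which $\gamma_v\gamma_w$ lifts to a path from $\tilde x$ to $\tilde y$.

Suppose $x\ne y$. Uniformly close paths with the same endpoints are homotopic. So the homotopy class of the lower edge is constant on each component of the compact 1-manifold in (F2). The broken strips being counted thus form the boundary of a union of components, and their number is even.

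Hence $D^2$ is diagonal. In particular it preserves degree, so it equals its degree-zero part $\partial D_1+D_1\partial$. This map commutes with $\partial$. By Lemma 2, there is a central $\lambda\in\Lambda$ with
$$D^2=\partial D_1+D_1\partial=\lambda\cdot\mathrm{id}. \tag{1}$$

**Step 2: $\lambda\neq0$.** Suppose that $D^2=0$. Fix a basis element $\tilde m$ of index $0$. We construct
$$z=\tilde m+z_2+z_4+\cdots,\qquad z_{2k}\in C_{2k},\qquad Dz=0.$$
Assume that $z'=\tilde m+\dots+z_{2k-2}$ has been chosen so that $Dz'$ lies in odd degrees $\ge 2k-1$. This holds for $k=1$. Let $c$ be the component of $Dz'$ in degree $2k-1$. Then $\partial c$ is the component of $D^2z'$ in degree $2k-2$, so $\partial c=0$. By (a), $c=\partial z_{2k}$ for some $z_{2k}$. Now $D(z'+z_{2k})$ lies in odd degrees $\geq 2k+1$. The process ends because $C$ vanishes in degrees above $\dim L$.

Thus $p(z)$ is a $d$-cycle whose degree-zero part is a single minimum. The degree-zero part of a $d$-boundary is a Morse boundary, since all the other terms of $d$ raise degree. It is therefore a sum of an even number of minima. So $p(z)$ is not a $d$-boundary, contradicting (F3).

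Together with (1), this proves the first assertion of the Theorem.

**Step 3: (i) and (ii).** The element $\lambda$ commutes with every element of $\pi$, so it is central in $\Lambda_u$. Tensoring (1) with $\Lambda_u$ shows that multiplication by $\lambda$ is null-homotopic on $\Lambda_u\otimes_\Lambda C$. This proves (i).

By (1), $\lambda$ annihilates $H_0(\widetilde L)\ne0$, so $\lambda\ne1$. Since also $\lambda\neq0$, its support contains some $g\ne1$. The support is finite, and it is invariant under conjugation because $\lambda$ is central. So $g$ has finitely many conjugates. Its centraliser has finite index and contains $g$ in its centre. This proves (ii). ∎

**Remark.** Displaceability was used only through the vanishing of ordinary Floer homology, so the Theorem holds under that weaker hypothesis.

Also, Step 1 uses neither (a) nor (F3). As $\lambda$ annihilates $H_0(\widetilde L)$, it has an even number of terms, and projecting (1) gives $d^2=0$. So for the pair $(L,L')$ we also recover, without discs, the identity that Oh proves by counting discs in the Addendum to [O1].

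## 5. The applications

This section is not needed for the Theorem. It shows that the applications in [D2] also follow without counting discs.

**Corollary 3** ([D2, Theorems 1.3 and 1.4, Corollary 1.7]). *A closed orientable manifold $L$ has no displaceable monotone Lagrangian embedding in any of the following cases.*

1. *$L$ satisfies (a), and $\pi=G_1*G_2$ with $G_1$ and $G_2$ infinite.*
2. *$L=L_1\#L_2$ has odd dimension $n\ge3$, and $L_1,L_2$ satisfy (a).*
3. *$L$ is a product of two manifolds as in case 2.*

*Proof.* In each case we check that (a) holds and (ii) fails.

*Case 1.* An element $g\ne1$ lies outside one factor, say $G_1$. By the normal form for free products, it commutes with no nontrivial element of $G_1$. So its conjugates by the elements of $G_1$ are all distinct.

*Case 2.* Since $H_n(\widetilde L_j)=0$, each $\pi_1(L_j)$ is infinite. Let $S\subset\widetilde L$ be the preimage of the connecting sphere. It is a disjoint union of even-dimensional spheres, so for odd $i\ge3$ the group $H_i(\widetilde L)$ injects into $H_i(\widetilde L,S)$. By excision, the latter is a direct sum of copies of $H_i(\widetilde L_1)$ and $H_i(\widetilde L_2)$, hence zero. Also $H_1(\widetilde L)=0$. We are now in case 1.

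*Case 3.* Condition (a) passes to products by the Künneth formula. The absence of nontrivial finite conjugacy classes also passes to products. ∎

For dimension three we need to control the Maslov index of $g$. A second use of Lemma 2 does this.

**Proposition 4.** *Under the hypotheses of the Theorem, some finite conjugacy class of $\pi$ is represented by the boundary of a continuous disc of Maslov index $2$.*

*Proof.* Consider a strip or broken strip starting at $x$, together with a lift $\tilde x$. The loop $\gamma(\gamma')^{-1}$ lifts to a path from $\tilde x$ to some $g\tilde x$. Call $g$ the *label*. Split $D_1=\sum_g D_1^g$ according to labels, and put $T^g=\partial D_1^g+D_1^g\partial$. These $\mathbb F_2$-linear maps commute with $\partial$.

A rigid strip with $\mu=0$ lies in $W$, so its two paths are homotopic. Attaching it to either end of another strip does not change the label. Hence $T^g$ counts the broken strips with total Maslov index $2$ and label $g$.

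The homotopy classes of both paths are constant on each component in (F2). As in Step 1, $T^g$ is therefore diagonal. By Lemma 2, it is multiplication by some $\lambda^g\in\Lambda$.

Evaluating on a single $\tilde x$ shows that only finitely many $\lambda^g$ are nonzero and that their sum is $\lambda\ne0$. Moreover $hT^gh^{-1}=T^{hgh^{-1}}$ for all $h\in\pi$. So $\{g:\lambda^g\ne0\}$ is finite, nonempty and invariant under conjugation. Each of its elements is the label of a strip with $\mu=2$. ∎

**Corollary 5** ([D2, Theorem 1.5], [EK]). *An orientable monotone Lagrangian $L\subset\mathbb C^3$ is diffeomorphic to $S^1\times\Sigma$ for a closed orientable surface $\Sigma$.*

*Proof.* We follow the topological deduction in [D2]. Half the Maslov index defines a homomorphism $u:\pi\to\mathbb Z$. It is nonzero, since otherwise $d$ would be the Morse differential, contradicting (F3). So $\widetilde L$ is a noncompact simply connected 3-manifold, and (a) holds.

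Proposition 4 gives $g$ with $u(g)=1$ whose centraliser $Z$ has finite index. Let $K=\ker u$. The group $Z=\langle g\rangle\times(K\cap Z)$ is finitely generated. Hence so is $K\cap Z$, and so is $K$, which contains it with finite index.

Stallings' theorem [S], together with the Poincaré conjecture, says that an epimorphism from the fundamental group of a closed orientable 3-manifold to $\mathbb Z$ with finitely generated kernel is induced by a fibration over $S^1$. So $L$ fibres, with a closed orientable fibre $\Sigma$ and $\pi_1(\Sigma)=K$.

The monodromy acts on $K$ as conjugation by $g$. This fixes the finite-index subgroup $K\cap Z$ pointwise. Roots are unique in $K$, so it fixes all of $K$. An orientation-preserving diffeomorphism of $\Sigma$ that acts trivially on $\pi_1(\Sigma)$ is isotopic to the identity. Hence $L\cong S^1\times\Sigma$. ∎

The remaining results of [D2], Theorem 1.8 and Corollary 1.9, take a disc count as their hypothesis. They are separate from the main theorem and are not treated here.
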